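\documentclass[11pt]{amsart}
\usepackage[textwidth=13.3cm,textheight=22.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmnn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Divergence on average and Hausdorff dimension]{The Hausdorff dimension of divergence on average, and of generic points, in real rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a nonuniform lattice in a connected semisimple Lie group $G$ of real rank $1$ with finite center. We determine the Hausdorff dimension of the set of points of $\Gamma\backslash G$ which diverge on average under a diagonal flow. Outside the real hyperbolic case it is always larger than the value conjectured by Kadyrov and Pohl. More generally, for simple $G$ and every invariant measure $\nu$ of mass at most $1$, we compute the dimension of the set of points whose empirical measures converge to $\nu$.
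\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected semisimple Lie group with finite center and $\R$-rank $1$, and $\X:=\Gamma\backslash G$ is its quotient by a nonuniform lattice. We fix an element $a\ne1$ of an $\R$-diagonalizable one-parameter subgroup $A$ and study the map
\[
T\colon\X\to\X,\quad x\mapsto xa .
\]
Let $\mc M$ be the space of $T$-invariant Borel measures on $\X$ of mass at most $1$, with the weak* topology. With $h_m(T)$ denoting the maximal entropy, we set
\[
h^*(\nu):=\nu(\X)\,h_{\nu/\nu(\X)}(T)+\tfrac12h_m(T)\big(1-\nu(\X)\big)\qquad(\nu\in\mc M),
\]
the first summand being $0$ if $\nu=0$. The significance of $h^*$ comes from the following two results. The first is due to Einsiedler, Kadyrov and Pohl \cite[Theorem~A]{EKP}, the second to Kadyrov and Pohl \cite[Theorem~1.1]{KP}.

\begin{thmnn}
If $T$-invariant probability measures $\mu_j$ converge to $\nu$, then
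\begin{equation}\label{EKP}
\limsup_{j\to\infty}h_{\mu_j}(T)\le h^*(\nu).
\end{equation}
Moreover, there exist $T$-invariant probability measures $\mu_j$ with
\begin{equation}\label{KP}
\mu_j\to0\quad\text{and}\quad h_{\mu_j}(T)\to\tfrac12h_m(T).
\end{equation}
\end{thmnn}

The \emph{empirical measures} of $x\in\X$ are $E_n(x):=\frac1n\sum_{t=0}^{n-1}\delta_{T^tx}$. We write $V(x)\subseteq\mc M$ for the set of their accumulation points. The point $x$ \emph{diverges on average} if $V(x)=\{0\}$, and $\mc D$ is the set of all such points. Let $U$ be the unstable subgroup of $a$, and let $p_1$ and $p_2$ be the multiplicities of the short and the long positive root. In the real hyperbolic case we put $p_1=\dim U$ and $p_2=0$. Hausdorff dimension, written $\dim$, always refers to a Riemannian metric. Kadyrov and Pohl \cite[Theorem~1.2]{KP} proved
\begin{equation}\label{KPbounds}
\dim G-\frac12\dim U-\frac{p_2}2\le\dim\mc D\le\dim G-\frac12\dim U+\frac{p_1}4 .
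\end{equation}
They showed that $\dim\mc D=\dim G-\frac12\dim U$ if $p_2=0$, and conjectured this equality for all $G$ \cite[Theorem~1.3, Conjecture~1.4]{KP}.

Our first aim is to find the exact value of $\dim\mc D$.

\begin{thm}\label{thm:D}
For every $G$ and $\Gamma$ as above,
\[
\dim\mc D=\dim G-\frac12\dim U+\min\Big\{\frac{p_1}4,\frac{p_2}2\Big\}.
\]
\end{thm}

Hence the conjecture fails for every nonuniform lattice as soon as $p_2>0$. The table lists the codimension of $\mc D$.
\[
\begin{array}{l|c|c|c}
\text{noncompact factor of }\mf g&(p_1,p_2)&\text{conjectured}&\text{actual}\\ \hline
\mf{so}(n,1),\ n\ge2&(n-1,0)&(n-1)/2&(n-1)/2\\
\mf{su}(n,1),\ n\ge2&(2n-2,1)&n-1/2&n-1\\
\mf{sp}(2,1)&(4,3)&7/2&5/2\\
\mf{sp}(n,1),\ n\ge3&(4n-4,3)&2n-1/2&2n-2\\
\mf f_{4(-20)}&(8,7)&15/2&11/2
\end{array}
\]

Our second aim is to show that $h^*$ governs Hausdorff dimension for every limit measure, and not only for $\nu=0$. Let $Q:=p_1+2p_2$ and
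\[
\beta(\nu):=Q\,\frac{h^*(\nu)}{h_m(T)},\qquad\Phi(\beta):=\min\Big\{\beta,\frac{\beta+p_1}2\Big\}.
\]
For $\nu\in\mc M$ and $h\ge0$ we consider the sets
\begin{align*}
\mc G(\nu)&:=\{x\in\X\mid E_n(x)\to\nu\},\\
\mc A(h)&:=\{x\in\X\mid h^*(\nu')\le h\text{ for some }\nu'\in V(x)\}.
\end{align*}

\begin{thm}\label{thm:generic}
Suppose that $G$ is simple, and let $\nu\in\mc M$. Then
\[
\dim\mc G(\nu)=\dim\mc A(h^*(\nu))=\dim G-\dim U+\Phi(\beta(\nu)).
\]
Moreover, if $\mc S$ is either of these two sets, $x\in\X$, and $O\subseteq U$ is open and nonempty, then $\dim\{u\in O\mid xu\in\mc S\}=\Phi(\beta(\nu))$.
\end{thm}

The measure $\nu$ need not be ergodic. One consequence is the whole dimension spectrum for escape of mass.

\begin{thm}\label{thm:escape}
Suppose that $G$ is simple, and let $\gamma\in[0,1]$. The set of $x$ for which every measure in $V(x)$ has mass $1-\gamma$, and the set of $x$ for which some measure in $V(x)$ has mass at most $1-\gamma$, both have dimension
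\[
\dim G-\max\Big\{\frac{\gamma Q}4,\ \frac{\gamma Q}2-p_2\Big\}.
\]
\end{thm}

The closest result after \cite{KP} is that of Riquelme and Velozo \cite{RV}. In pinched negative curvature they identify the entropy at infinity with the dimension, in the \emph{visual} metric on the boundary, of the recurrent directions which diverge on average. Here this dimension is $Q/2$; see \cite{BH} for a related result on Heisenberg continued fractions. If $p_2>0$, the visual metric is of Carnot type and does not determine Riemannian dimension. By \cite{BRS,BTW}, $\Phi(\beta)$ is the largest Riemannian dimension that a set of Carnot dimension $\beta$ can have. So the upper bound in Theorem~\ref{thm:D} is essentially contained in \cite{KP,RV}, and the new assertion is that this largest value is attained. For analogous questions on spaces of lattices see \cite{KKLM,DFSU,Mir}. Theorem~\ref{thm:generic} is a counterpart of the theorems of Bowen \cite{Bowen} and Pfister and Sullivan \cite{PS} on the entropy of generic points. Formulas of the same shape are known for planar self-affine sets \cite{BJKR}.

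The lower bound rests on an iteration. Suppose that a Cantor set in $U$ has Carnot exponent $\beta$, and that its projection to $U/[U,U]$ has exponent $s$, uniformly at all scales. Then its Riemannian dimension is at least $(\beta+s)/2$. If $s<\min\{\beta,p_1\}$, we move the set to a nearby unstable leaf in general position. This tilts the projection and increases $s$. By mixing, that leaf can be reached in a negligible amount of time, so the moved set can serve as the building block of a new Cantor set. Repeating this drives $s$ up to $\min\{\beta,p_1\}$. The importance of this projection was pointed out by Dufloux \cite{Duf1,Duf2} for limit sets of complex hyperbolic groups. Our projection estimate combines Kaufman's proof \cite{Kau} of Marstrand's theorem with the local entropy averages of Hochman and Shmerkin \cite{HS}. The joining of orbit segments follows the pattern of \cite{KP}.

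\section{Preliminaries}\label{sec:prelims}

Until Section~\ref{sec:proofs} we assume that $G$ is simple. The letter $C$ denotes constants which may change from line to line. They may depend on data fixed beforehand, but never on the running time or scale. We write $t^+:=\max\{t,0\}$.

\textbf{Coordinate system.} There is $\tau>0$ and a decomposition
\[
\mf g=\mf u_2\oplus\mf u_1\oplus\mf c\oplus\mf n_1\oplus\mf n_2,\qquad\dim\mf u_j=\dim\mf n_j=p_j,
\]
such that $\Ad_{a^{-1}}$ acts by $e^{j\tau}$ on $\mf u_j$, trivially on $\mf c$, and by $e^{-j\tau}$ on $\mf n_j$. We have $h_m(T)=\tau Q$, and hence $\beta(\nu)=h^*(\nu)/\tau$. Let $P=NAM$ be the parabolic subgroup with Lie algebra $\mf p:=\mf c\oplus\mf n_1\oplus\mf n_2$. Multiplication $U\times P\to G$ is a diffeomorphism onto an open set.

We identify $U$ with $\mf u_1\times\mf u_2$ by the exponential map and, after choosing bases of $\mf u_1$ and $\mf u_2$, with $\R^p$, where $p:=p_1+p_2$. The group law is
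\[
(X,Z)(X',Z')=(X+X',Z+Z'+\tfrac12[X,X']).
\]
The projection $\pi(X,Z):=X$ and the dilations $\Delta_r(X,Z):=(rX,r^2Z)$ are homomorphisms, and $a^nua^{-n}=\Delta_{e^{-\tau n}}(u)$.

\textbf{Metrics.} Let $|\cdot|$ be the maximum norm, with the bases scaled so that $|[X,X']|\le|X||X'|$. The closed balls for this norm are denoted by $B^E(v,r)$. We set
\[
\|(X,Z)\|:=\max\{|X|,|Z|^{1/2}\},\quad\varrho(v,w):=\|v^{-1}w\|,\quad B_r:=\{u\mid\|u\|\le r\}.
\]
Then $\varrho$ is a left-invariant metric on $U$, its balls are the sets $vB_r$, and $\Delta_r$ multiplies it by $r$. For fixed $c$, a $\varrho$-ball of radius $cr$ is covered by boundedly many $\varrho$-balls of radius $r$. On bounded sets,
\begin{equation}\label{compare}
C^{-1}|v-w|\le\varrho(v,w)\le C|v-w|^{1/2}.
\end{equation}

We let $d$ be a left-invariant Riemannian metric on $G$ as well as the induced metric on $\X$, and $P_\eta:=\{b\in P\mid d(1,b)\le\eta\}$. As the maps $\Ad_{a^{-t}}$, $t\ge0$, are uniformly bounded on $\mf p$, we have for small $\eta$ and for $u$ in a bounded subset of $U$
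\begin{equation}\label{stable}
d(T^t(xb),T^tx)\le C\eta\quad(b\in P_\eta,\ t\ge0),\qquad d(xu,x)\le C\|u\|.
\end{equation}

Choose $f_1,f_2,\ldots\in C_c(\X)$ which span a dense subspace of $C_0(\X)$ and have supremum norm and Lipschitz constant at most $1$. The norm $\|\nu\|_*:=\sum_i2^{-i}|\int f_i\,d\nu|$ metrizes the weak* topology on measures of mass at most $1$, and $\|\delta_x-\delta_y\|_*\le d(x,y)$.

\textbf{Cusp excursions.} We need two known facts.
\begin{enumerate}[(C1)]
\item There is a compact set $K_0\subseteq\X$ with the following property. For each compact $L$ there is $\ell$ such that every orbit segment avoiding $K_0$ visits $L$ at most $\ell$ times.
\item The points whose forward orbit eventually leaves every compact set form a countable union of $P$-orbits \cite{Dani}. In particular, for each $x$ only countably many $u\in U$ give such a point $xu$.
\end{enumerate}
Fact (C1) follows from \cite[Sections~5 and~6]{EKP}. Indeed, along a segment high in a cusp the height at time $t$ is $(c_1e^{-2\tau t}+c_2+c_3e^{2\tau t})^{-1}$, with $c_i\ge0$ and $c_2\le2\sqrt{c_1c_3}$.

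\textbf{Changing the unstable leaf.} For $g\in G$ and $v\in U$ with $gv\in UP$ we write
\[
gv=\Psi_g(v)\,b_g(v),\qquad\Psi_g(v)\in U,\ b_g(v)\in P,
\]
and set $F_g:=\pi\circ\Psi_g$. These maps are smooth in $(g,v)$, and $\Psi_1(v)=v$, $b_1(v)=1$.

\begin{lemma}\label{lem:holonomy}
For a suitable scaling of the bases there exist $\eta_0>0$ and $C_0\ge1$ such that the following holds for all $v,w\in B_2$ and all $g,g'$ within distance $\eta_0$ of $1$.
\begin{enumerate}[{\rm (i)}]
\item $\Psi_g(v)\in B_3$, and $d\big(yg^{-1}\Psi_g(v)a^t,yva^t\big)\le C_0d(1,g)$ for all $y\in\X$ and $t\ge0$.
\item $\varrho(v,w)\le C_0\,\varrho(\Psi_g(v),\Psi_g(w))$.
\item With respect to $|\cdot|$, the maps $F_g$ and $F_g-F_{g'}$ have Lipschitz constants at most $C_0$ and $C_0d(g,g')$ on $B_2$.
\item If $p_2>0$, there is a ball $\mc Y_0$ around $0$ in $\mf n_1$, independent of $v,w$, such that $d(1,\exp Y)\le\eta_0/2$ on $\mc Y_0$ and, for $v\ne w$ and $t>0$,
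\[
\operatorname{Leb}\big\{Y\in\mc Y_0\ \big|\ |F_{\exp Y}(v)-F_{\exp Y}(w)|\le t|v-w|\big\}\le C_0t^{p_1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (iv). For $b\in P$ near $1$ we have $\Psi_b(0)=0$, and $D\Psi_b(0)$ is the map induced by $\Ad_b$ on $\mf g/\mf p\cong\mf u_1\oplus\mf u_2$. Thus $\Lambda(Y,u):=DF_{\exp Y}(u)$ satisfies
\[
\Lambda(0,u)(X,Z)=X,\qquad\Lambda(Y,0)(X,Z)=X+[Y,Z].
\]
A nonzero $Z\in\mf u_2$ is the raising element of an $\mf{sl}_2$-triple for which $\mf n_1$ has weight $-1$. So $\ad Z$ is injective on $\mf n_1$, and by compactness $|[Y,Z]|\ge c|Y||Z|$ for some $c>0$ and a fixed norm on $\mf n_1$.

Let $(X,Z):=(v-w)/|v-w|$ and
\[
\varphi(Y):=\frac{F_{\exp Y}(v)-F_{\exp Y}(w)}{|v-w|}=\int_0^1\Lambda\big(Y,w+\xi(v-w)\big)(X,Z)\,d\xi .
\]
If $Y$, $v$ and $w$ lie in sufficiently small balls around $0$, then $|\varphi(Y)-X|\le\frac12$, and $D\varphi(Y)$ differs from $[\,\cdot\,,Z]$ by an operator of norm at most $c/2$. If $|X|=1$, the set in (iv) is therefore empty for $t<\frac12$. Otherwise $|Z|=1$, so $|\varphi(Y)-\varphi(Y')|\ge\frac c2|Y-Y'|$, and the set has diameter at most $4t/c$. This proves the estimate for $v,w$ near $0$. We now multiply the norms on $\mf u_1$ and $\mf u_2$ by $\lambda$ and $\lambda^2$, with $\lambda$ so large that $B_2$ lies in this neighborhood. This preserves the bracket inequality and only changes the constant.

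For small $\eta_0$, statements (i) and (iii) follow from smoothness, \eqref{stable}, and the identity $g^{-1}\Psi_g(v)=vb_g(v)^{-1}$. For (ii), let $v,w\in B_3$, $z=(X,Z):=v^{-1}w$ and $b:=b_g(v)$. Then $\Psi_g(v)^{-1}\Psi_g(w)=\Psi_b(z)$. Since $D\Psi_b(0)$ preserves $\mf u_1$, Taylor's formula shows that the two components of $\Psi_b(z)$ are $O(|z|)$ and $O(|Z|+|z|^2)$. Hence $\|\Psi_b(z)\|\le C\|z\|$, that is, $\Psi_g$ is $\varrho$-Lipschitz on $B_3$. Applying this to $g^{-1}$ gives (ii).
\end{proof}

\begin{lemma}\label{lem:join}
Let $L\subseteq\X$ be compact and $\kappa>0$. For all sufficiently large $m$ and all $x,y\in L$ there exist $u\in B_{1/2}$ and $g\in G$ with $d(1,g)<\kappa$ and $xua^m=yg$.
\end{lemma}

\begin{proof}
Cover $L$ by finitely many balls of small radius $\eta$. By the Howe--Moore theorem $T$ is mixing. So for large $m$ and all $x,y\in L$ we have $xg_1a^m=yg_2$ with $d(1,g_i)\le2\eta$. Write $g_1=ub$ with $u\in U$ and $b\in P$. Then $xua^m=yg_2a^{-m}b^{-1}a^m$, which proves the claim if $\eta$ is small enough.
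\end{proof}

\section{Blocks of orbit segments}\label{sec:blocks}

Fix any compact set $K\subseteq\X$ with nonempty interior. Let $\nu\in\mc M$, $\eps>0$ and $\beta,s\ge0$. A \emph{block of length $n$ and type $(\nu,\eps,\beta,s)$} is a family $(\sigma_x)_{x\in K}$ of finitely supported probability measures on $B_1$ such that, with $\rho:=e^{-\tau n}$, for each $x\in K$:
\begin{enumerate}[(B1)]
\item $xua^n\in K$ and $\|E_n(xu)-\nu\|_*\le\eps$ for all $u\in\supp\sigma_x$,
\item $\sigma_x(vB_{3\rho})\le\rho^\beta$ for all $v\in U$,
\item $\sigma_x\{u\mid|\pi(u)-X|\le3\rho\}\le\rho^s$ for all $X\in\mf u_1$.
\end{enumerate}
We call $(\nu,\beta,s)$ \emph{admissible} if for each $\eps>0$ there are arbitrarily long blocks of type $(\nu,\eps,(\beta-\eps)^+,(s-\eps)^+)$. The set of admissible triples is closed, and it is stable under decreasing $\beta$ or $s$.

The first lemma turns blocks into measures on $U$.

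\begin{lemma}\label{lem:concat}
Consider a sequence of blocks of lengths $n_j$ and types $(\nu_j,\eps_j,\beta_j,s_j)$, $j\ge1$, with $\rho_j:=e^{-\tau n_j}\le\frac12$. Put $N_j:=n_1+\cdots+n_j$ and $r_j:=e^{-\tau N_j}$. For each $x\in K$ there is a probability measure $\sigma$ on $B_2$ with the following properties, where $C$ does not depend on the blocks.
\begin{enumerate}[{\rm (i)}]
\item For $w\in\supp\sigma$ and $j\ge1$ we have $xwa^{N_j}\in KB_2$ and
\[
\|E_{n_j}(xwa^{N_{j-1}})-\nu_j\|_*\le\eps_j+C/n_j .
\]
\item $\sigma(vB_{r_k})\le\prod_{j\le k}\rho_j^{\beta_j}$ for all $v\in U$ and $k\ge1$.
\item For $v\in B_2$ and $0<r\le1$,
\[
\sigma(B^E(v,r))\le\prod_{j:\ r_j\ge C\sqrt r}\rho_j^{\beta_j}\prod_{j:\ r\le r_j<C\sqrt r}\rho_j^{s_j}.
\]
\item If all blocks are equal and of type $(\nu,\eps,\beta,s)$, then there is $C_1\ge1$ such that, with $\zeta=(\beta+s)/2$, for all $v\in B_2$ and $0<r,t\le1$,
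\begin{equation}\label{regular}
\sigma(B^E(v,r))\le C_1r^\zeta,\qquad\sigma(B^E(v,tr))\le C_1t^s\,\sigma(B^E(v,C_1r)).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0:=x$. Given $x_{j-1}\in K$, choose $u_j$ at random according to the measure which the $j$-th block assigns to $x_{j-1}$, and let $x_j:=x_{j-1}u_ja^{n_j}\in K$. Put
\[
w_j:=u_1\Delta_{r_1}(u_2)\cdots\Delta_{r_{j-1}}(u_j),
\]
so that $xw_ja^{N_j}=x_j$. The limit $w:=\lim w_j$ exists and lies in $w_jB_{2r_j}$ for all $j\ge0$. Let $\sigma$ be its distribution. Its support is the compact set of all possible limits. For $0\le t<n_j$, the point $xwa^{N_{j-1}+t}$ is within $Ce^{-\tau(n_j-t)}$ of $x_{j-1}u_ja^t$. This gives (i).

Fix $v$ and consider the events
\[
\mc E_j:\ \varrho(w_j,v)\le3r_j,\qquad\quad\mc E_j':\ |\pi(w_j)-\pi(v)|\le3r_j .
\]
They depend only on $u_1,\dots,u_j$. Given $u_1,\dots,u_{j-1}$, they confine $u_j$ to a set as in (B2) and (B3), respectively. So their conditional probabilities are at most $\rho_j^{\beta_j}$ and $\rho_j^{s_j}$. Further, $\varrho(w,v)\le r_j$ implies $\mc E_j$, and $|w-v|\le r_j$ implies $\mc E_j'$. This yields (ii) and, with \eqref{compare}, also (iii).

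The first estimate in (iv) follows from (iii). For the second, write $\rho=\rho_j$ and let $i\ge0$ be minimal with $r_i\le r$. All limits $w$ with the same initial word $(u_1,\dots,u_i)$ lie within distance $Cr$ of each other with respect to $|\cdot|$. Hence the initial words for which $w\in B^E(v,tr)$ is possible have total probability at most $\sigma(B^E(v,(C+1)r))$. Given such a word, $w\in B^E(v,tr)$ forces $\mc E'_j$ for all $j>i$ with $r_j\ge tr$. There are at least $\log t/\log\rho-2$ such $j$, so the conditional probability is at most $\rho^{-2s}t^s$.
\end{proof}

The second lemma goes in the opposite direction. It produces a block from measures on a single leaf, and it allows us to choose the projection $F_g$ up to a fixed error.

\begin{lemma}\label{lem:glue}
Let $L\subseteq\X$ be compact, $\nu\in\mc M$, $\beta,s\ge0$ and $\eps,\kappa>0$. For all sufficiently large $n$ the following holds with $\rho:=e^{-\tau n}$. Let $y\in L$, and let $W\subseteq G$ be an open ball of radius $\kappa$ on which $d(1,g)\le\min\{\eta_0,\eps/C_0\}$. Suppose that for each $g\in W$ there is a probability measure $\sigma_g$ on $B_2$ such that
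\begin{enumerate}[{\rm (a)}]
\item $yva^n\in L$ and $\|E_n(yv)-\nu\|_*\le\eps$ for $\sigma_g$-almost all $v$,
\item $\sigma_g(vB_\rho)\le\rho^\beta$ for all $v\in U$,
\item $\sigma_g\{v\mid|F_g(v)-X|\le\rho\}\le\rho^s$ for all $X\in\mf u_1$.
\end{enumerate}
Then there is a block of length at least $n$ and type $(\nu,3\eps,(\beta-\eps)^+,(s-\eps)^+)$.
\end{lemma}

\begin{proof}
Cut the set of $v$ satisfying (a) into finitely many Borel pieces of $\varrho$-diameter at most $\rho$, and move the mass of each piece to one of its points. In this way we may assume that $\sigma_g$ is finitely supported, at the cost of a constant factor in (b) and (c).

By Lemma~\ref{lem:join} there is $m$, independent of $n$, $y$ and $W$, with $e^{-\tau m}\le\frac18$ and the following two properties. First, for each $x\in K$ there are $u'\in B_{1/2}$ and $g\in W$ with $xu'a^m=yg^{-1}$. Second, for each $z$ within distance $\eps$ of $L$ there is $u''\in B_{1/2}$ with $zu''a^m\in K$.

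Fix $x\in K$ and the corresponding $u'$ and $g$. For $v\in\supp\sigma_g$, the point $z:=yg^{-1}\Psi_g(v)a^n$ is within $\eps$ of $L$ by Lemma~\ref{lem:holonomy}(i). Choose $u''$ for this $z$ and set
\[
u(v):=u'\,\Delta_{e^{-\tau m}}\big(\Psi_g(v)\Delta_\rho(u'')\big)\in B_1 .
\]
Let $\sigma_x$ be the image of $\sigma_g$ under $v\mapsto u(v)$. We claim that $(\sigma_x)$ is a block of length $n+2m$.

We have $xu(v)a^{n+2m}=zu''a^m\in K$. For $0\le t<n$, the point $xu(v)a^{m+t}$ is within $\eps+Ce^{-\tau(n-t)}$ of $yva^t$. Therefore
\[
\|E_{n+2m}(xu(v))-\nu\|_*\le2\eps+C/n,
\]
and (B1) holds for large $n$. If $u(v)$ is confined to a $\varrho$-ball of radius $3e^{-\tau(n+2m)}$, then $\Psi_g(v)$ is confined to a ball of radius $4\rho$. By Lemma~\ref{lem:holonomy}(ii), $v$ is then confined to a ball of radius $8C_0\rho$, which has measure at most $C\rho^\beta$. Similarly, the identity
\[
\pi(u(v))=\pi(u')+e^{-\tau m}\big(F_g(v)+\rho\,\pi(u'')\big)
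\]
shows that the sets in (B3) have measure at most $C\rho^s$. For large $n$, lowering the exponents by $\eps$ absorbs the constants.
\end{proof}

If $s=0$, then (c) is automatic. In that case we apply Lemma~\ref{lem:glue} with a small ball $W$ around $1$ and with one measure $\sigma_g=\sigma$ for all $g$.

\section{Upper bound on Hausdorff dimension}\label{sec:upper}

\begin{thm}\label{thm:upper}
Let $h\ge0$. Then $\dim\mc A(h)\le\dim P+\Phi(h/\tau)$, and $\dim\{u\in U\mid xu\in\mc A(h)\}\le\Phi(h/\tau)$ for every $x\in\X$.
\end{thm}

The proof uses Lemmas~\ref{lem:entropy}--\ref{lem:returns}. The first two convert \eqref{EKP} into a covering estimate.

\begin{lemma}\label{lem:entropy}
If $(\nu,\beta,0)$ is admissible, then $\beta\le\beta(\nu)$.
\end{lemma}

\begin{proof}
Take a block of large length $n$ and type $(\nu,\eps,\beta',0)$, where $\beta'=(\beta-\eps)^+$. Apply Lemma~\ref{lem:concat} to the constant sequence of blocks and some $x\in K$. By part (i), the closure $\Omega$ of the union of the forward orbits of the points $xw$, $w\in\supp\sigma$, is compact. Choose $\eta\in(0,1)$ such that $x'z\ne x'$ for all $x'\in\Omega$ and $1\ne z\in B_{e^\tau\eta}$. By compactness there is $\eta'>0$ with $d(x'z,x')>\eta'$ whenever $x'\in\Omega$ and $\eta\le\|z\|\le e^\tau\eta$.

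By part (ii), a maximal subset of $\supp\sigma$ with mutual $\varrho$-distances greater than $r_k$ has at least $r_k^{-\beta'}$ elements. It contains a subset $S_k$ of $\varrho$-diameter at most $\eta$ with at least $C^{-1}r_k^{-\beta'}$ elements. For distinct $v,w\in S_k$ there is an integer $t\in[0,kn]$ with $\eta\le\|a^{-t}v^{-1}wa^t\|\le e^\tau\eta$. Hence $xS_k$ is a $(kn+1,\eta')$-separated subset of $\Omega$.

Let $\mu$ be an accumulation point of the measures $|S_k|^{-1}\sum_{w\in S_k}E_{kn+1}(xw)$. By Misiurewicz's proof of the variational principle \cite[proof of Theorem~8.6]{Walters}, $\mu$ is an invariant probability measure whose entropy is at least the exponential growth rate of these separated sets. Thus $h_\mu(T)\ge\tau\beta'$. By part (i), $\|\mu-\nu\|_*\le\eps+C/n$. Now let $\eps\to0$ and $n\to\infty$, and apply \eqref{EKP}.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\nu\in\mc M$, $\beta>\beta(\nu)$, and let $L\subseteq\X$ be compact. There is $\eps>0$ such that for all large $n$ and all $y\in L$, the set
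\[
S(y,n):=\{v\in B_1\mid yva^n\in L,\ \|E_n(yv)-\nu\|_*\le\eps\}
\]
is covered by at most $\rho^{-\beta}$ balls $vB_\rho$ with $v\in B_1$, where $\rho=e^{-\tau n}$.
\end{lemma}

\begin{proof}
Otherwise, for each $\eps$ there are arbitrarily large $n$ such that some $S(y,n)$ contains more than $\rho^{-\beta}$ points with mutual $\varrho$-distances greater than $\rho$. The uniform measure on these points gives mass at most $C\rho^\beta$ to each ball $vB_\rho$. By Lemma~\ref{lem:glue}, $(\nu,\beta,0)$ is admissible. This contradicts Lemma~\ref{lem:entropy}.
\end{proof}

\begin{lemma}\label{lem:returns}
Suppose that $x\in\mc A(h)$ visits $K_0$ infinitely often. Then there are $\nu'\in\mc M$ with $h^*(\nu')\le h$ and times $n_j'\to\infty$ such that $T^{n_j'}x\in K_0$ and $E_{n_j'}(x)\to\nu'$.
\end{lemma}

\begin{proof}
Let $E_{n_j}(x)\to\nu$ with $h^*(\nu)\le h$, and let $n_j^-\le n_j\le n_j^+$ be the nearest times of visits to $K_0$. Along a subsequence, $E_{n_j^\pm}(x)\to\nu^\pm$, $n_j^-/n_j\to t^-$ and $n_j/n_j^+\to t^+$. By (C1), $\nu=t^-\nu^-$ and $\nu^+=t^+\nu$. The function $f:=h^*-\frac12h_m(T)$ satisfies $f(t\nu)=tf(\nu)$ for $t\in[0,1]$. So if $f(\nu)\ge0$, then $f(\nu^+)\le f(\nu)$, and if $f(\nu)<0$, then $f(\nu^-)\le f(\nu)$.
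\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By (C1) and (C2) we may disregard the points which visit $K_0$ only finitely often. Fix $\beta>h/\tau$ and a compact set $L_0\supseteq K_0$, and let $L$ be its closed $1$-neighborhood. For each $\nu$ with $h^*(\nu)\le h$ let $\eps_\nu$ be given by Lemma~\ref{lem:count}. Countably many of the open balls of radius $\eps_\nu/2$ around these $\nu$ cover $\{h^*\le h\}$. By Lemma~\ref{lem:returns} it therefore suffices to treat, for one such $\nu$, the set
\[
\mc A_\nu:=\{x\mid T^nx\in K_0\text{ and }\|E_n(x)-\nu\|_*<\eps_\nu/2\text{ for infinitely many }n\}.
\]
For $y\in L_0$ let $S(y)$ be the set of $v$ which lie in infinitely many $S(y,n)$. A ball $vB_\rho$ with $v\in B_1$ is a uniformly Lipschitz image of the box $\{|X|\le\rho,\ |Z|\le\rho^2\}$. So it has Riemannian diameter at most $C\rho$, and it is covered by $C\rho^{-p_1}$ sets of diameter $\rho^2$. Using these two coverings of $S(y,n)$ and summing over $n$, we obtain
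\[
\dim S(y)\le\min\{\beta,(\beta+p_1)/2\}=\Phi(\beta).
\]
By \eqref{stable} there is $\eta>0$ such that $yvb\in\mc A_\nu$ with $v\in B_1$ and $b\in P_\eta$ implies $v\in S(y)$. Hence $\mc A_\nu\cap yB_1P_\eta\subseteq yS(y)P_\eta$, and this set has dimension at most $\Phi(\beta)+\dim P$. Finitely many sets $yB_1P_\eta$ cover $L_0$. Letting $L_0$ exhaust $\X$ and $\beta$ decrease to $h/\tau$ proves the first claim. For the second, take $b=1$ and cover $U$ by countably many translates of $B_1$.
\end{proof}

\section{Lower bound on Hausdorff dimension}\label{sec:lower}

\begin{thm}\label{thm:lower}
Let $\nu\in\mc M$, $x\in\X$, and let $O\subseteq U$ be open and nonempty. Then
\[
\dim\{u\in O\mid xu\in\mc G(\nu)\}\ge\Phi(\beta(\nu)).
\]
\end{thm}

We first construct blocks with the right exponent $\beta$ and $s=0$. Then we raise $s$ while keeping $\nu$ and $\beta$ fixed.

\subsection{Blocks with the right entropy}

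\begin{prop}\label{prop:start}
For each $\nu\in\mc M$, the triple $(\nu,\beta(\nu),0)$ is admissible.
\end{prop}

\begin{proof}
Suppose first that $\nu=\mu$ is an ergodic probability measure, with entropy $h$. We follow an argument of Katok \cite{Katok}. Let $\eps>0$. Choose a finite partition $\mc P$ with $\mu$-null boundaries such that $h_\mu(T,\mc P)>h-\eps$, and $\vartheta>0$ with $|\mc P|^\vartheta\le e^\eps$. For small $\eta$, the set $\mc O$ of points whose $\eta$-ball is not contained in one atom has measure less than $\vartheta$. Let $L$ be compact with $\mu(L)>0.9$. Let $\mc Z_n$ be the set of $z$ such that
\begin{itemize}
\item $z,T^nz\in L$ and $\|E_n(z)-\mu\|_*\le\eps$,
\item the atom of $\bigvee_{t<n}T^{-t}\mc P$ containing $z$ has measure at most $e^{-(h-\eps)n}$,
\item $T^tz\in\mc O$ for at most $\vartheta n$ times $t\in[0,n)$.
\end{itemize}
By the theorems of Birkhoff and Shannon--McMillan--Breiman, $\mu(\mc Z_n)\ge\frac12$ for large $n$. If the orbit of $z'$ stays $\eta$-close to that of $z\in\mc Z_n$ for $n$ steps, then their $\mc P$-names can differ only at the visits of $z$ to $\mc O$. So the set of such $z'\in\mc Z_n$ has measure at most $e^{-(h-2\eps)n}$.

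Cover $L$ by finitely many injectively parametrized boxes $yB_{\eta'}P_{\eta'}$ with $y\in L$, where $\eta'$ is small compared with $\eta$ and $\eps$. One of them meets $\mc Z_n$ in a set whose measure is bounded below independently of $n$. Restrict $\mu$ to this set, normalize, and let $\sigma$ be the image under $yvb\mapsto v$. By \eqref{stable}, for $\sigma$-almost all $v$ the point $yva^n$ is within distance $1$ of $L$ and $\|E_n(yv)-\mu\|_*\le2\eps$. Let $\rho=e^{-\tau n}$. If $\varrho(v,v')\le\eta'\rho$, then the orbits of $yvb$ and $yv'b'$ stay $\eta$-close for $n$ steps. Hence $\sigma(vB_\rho)\le Ce^{-(h-2\eps)n}$ for all $v$. Since $\eps$ is arbitrary, Lemma~\ref{lem:glue} shows that $(\mu,h/\tau,0)$ is admissible.

Next let $\mu=\frac1q\sum_{i=1}^q\mu_i$ with ergodic $\mu_i$. Choose long blocks of types $(\mu_i,\eps,(\beta(\mu_i)-\eps)^+,0)$ and lengths $\ell_i$. For a large common multiple $N$ of the $\ell_i$, apply Lemma~\ref{lem:concat} to a sequence which begins with $N/\ell_i$ copies of the $i$-th block for $i=1,\dots,q$. Entropy is affine. So, by parts (i) and (ii), the resulting measure satisfies the hypotheses of Lemma~\ref{lem:glue} with $n=qN$, $L=KB_2$, error $2\eps$ and exponent $(\beta(\mu)-\eps)^+$. Thus $(\mu,\beta(\mu),0)$ is admissible.

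An arbitrary invariant probability measure is a limit of such averages, with convergence of the entropies. This follows from the law of large numbers applied to its ergodic decomposition, because entropy is the integral of the entropies of the ergodic components. Finally, for $\nu\in\mc M$ and $\mu_j$ as in \eqref{KP}, the probability measures $\nu+(1-\nu(\X))\mu_j$ converge to $\nu$, and their entropies converge to $h^*(\nu)$. Since the set of admissible triples is closed, the proposition follows.
\end{proof}

\subsection{A projection estimate}

In the next proposition it is essential that the tolerance $\kappa$ does not depend on the scale $\rho$.

\begin{prop}\label{prop:proj}
Suppose that $p_2>0$. Let $\sigma$ be a probability measure on $B_2$ which satisfies \eqref{regular} with exponents $\zeta\ge0$ and $s\in[0,p_1]$. Put
\[
\theta:=\frac{p_1-s}{p-s},\qquad\tilde s:=(1-\theta)s+\theta\zeta .
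\]
Let $\eps>0$, and let $\mc Y\subseteq\mc Y_0$ be a ball around $0$. Then there are $\kappa,c>0$ such that for each sufficiently small $\rho$ there is $Y\in\mc Y$ with the following property. For every $g$ with $d(g,\exp Y)<\kappa$ there is a Borel set $S_g\subseteq B_2$ with $\sigma(S_g)\ge c$ and
\[
\sigma\{v\in S_g\mid|F_g(v)-X|\le\rho\}\le\rho^{\tilde s-\eps}\quad\text{for all }X\in\mf u_1 .
\]
\end{prop}

\begin{proof}
We may assume $\tilde s>\eps$. In this proof logarithms are to base $2$, $H$ is Shannon entropy, and $\mc I_j$ is the partition of $\R^p$ or $\R^{p_1}$ into dyadic cubes of side $2^{-j}$. Let $R$ and $k$ be positive integers, to be chosen later, and let $\kappa:=\min\{2^{-R},\eta_0/2\}$. The constants $C$ do not depend on $R$ or $k$.

\emph{Step 1: splitting into scales.} Let $0\le j<k$ and $r:=2^{-jR}$. For $I\in\mc I_{jR}$ with $\sigma(I)>0$, let $\sigma_I$ be the normalized restriction of $\sigma$ to $I$. For $v\in I\cap B_2$ and $Y\in\mc Y$ put
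\[
\Theta_{I,Y}(v):=\sigma_I\big\{w\ \big|\ |F_{\exp Y}(v)-F_{\exp Y}(w)|\le(1+C_0)2^{-R}r\big\}.
\]
Suppose that $d(g,\exp Y)<\kappa$. If $w\in I\cap B_2$ and $F_g(v),F_g(w)$ lie in the same cube of $\mc I_{(j+1)R}$, then $w$ belongs to the set above, by Lemma~\ref{lem:holonomy}(iii). Hence
\[
H(F_g\sigma_I,\mc I_{(j+1)R})\ge-\int\log\Theta_{I,Y}\,d\sigma_I .
\]
The set $F_g(I\cap B_2)$ meets boundedly many cubes of $\mc I_{jR}$. Since conditional entropy is concave in the measure,
\[
H(F_g\sigma,\mc I_{(j+1)R}\mid\mc I_{jR})\ge\sum_{I\in\mc I_{jR}}\sigma(I)H(F_g\sigma_I,\mc I_{(j+1)R})-C .
\]
Summing over $j$ gives
\begin{equation}\label{split}
H(F_g\sigma,\mc I_{kR})\ge J(Y)-Ck,\qquad J(Y):=-\sum_{j<k}\sum_{I\in\mc I_{jR}}\sigma(I)\int\log\Theta_{I,Y}\,d\sigma_I .
\end{equation}

\emph{Step 2: averaging over $Y$.} Fix $j$ and $I$, and let $\mathbb E$ denote the mean over $Y\in\mc Y$. For $0\le i\le R$ put $m_i(v):=\sigma_I(B^E(v,2^{-i}r))$. By Lemma~\ref{lem:holonomy}(iv),
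\[
\mathbb E\,\Theta_{I,Y}(v)\le C\int\min\Big\{1,\frac{2^{-R}r}{|v-w|}\Big\}^{p_1}d\sigma_I(w)\le C\sum_{i=0}^R2^{-p_1(R-i)}m_i(v).
\]
Let $I^*$ be the closed $C_1r$-neighborhood of $I$, and $C_I:=C_1\sigma(I^*)/\sigma(I)\ge1$. The second estimate in \eqref{regular} gives $m_i(v)\le C_I2^{-is}$. Put
\[
\Xi(v):=\sum_{i=0}^R2^{-p(R-i)}m_i(v).
\]
Since $p_1=(1-\theta)s+\theta p$, we have
\[
2^{-p_1(R-i)}m_i=\big(2^{-s(R-i)}m_i\big)^{1-\theta}\big(2^{-p(R-i)}m_i\big)^\theta\le C_I\,2^{-(1-\theta)sR}\,\Xi^\theta .
\]
Jensen's inequality now yields
\begin{equation}\label{onecube}
-\mathbb E\int\log\Theta_{I,Y}\,d\sigma_I\ge(1-\theta)sR-\theta\int\log\Xi\,d\sigma_I-\log C_I-C\log(R+1).
\end{equation}

We compare the term involving $\Xi$ with entropy. Each point lies in the $2^{-i}r$-neighborhood of at most $C2^{p(R-i)}$ cubes $I'\in\mc I_{(j+1)R}$. Hence $\sum_{I'}\sup_{I'}m_i\le C2^{p(R-i)}$, and so $\sum_{I'}\sup_{I'}\Xi\le C(R+1)$. Let $I'(v)$ be the cube containing $v$. By Jensen's inequality again,
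\begin{align*}
\int\log\Xi\,d\sigma_I+H(\sigma_I,\mc I_{(j+1)R})&=\int\log\frac{\Xi(v)}{\sigma_I(I'(v))}\,d\sigma_I(v)\\
&\le\log\sum_{I'}\sup_{I'}\Xi\le C\log(R+1).
\end{align*}
The sets $I^*$ have bounded overlap, so also
\[
\sum_I\sigma(I)\log C_I\le\log\Big(C_1\sum_I\sigma(I^*)\Big)\le C .
\]
Finally, the first estimate in \eqref{regular} gives
\[
\sum_{j<k}\sum_{I\in\mc I_{jR}}\sigma(I)H(\sigma_I,\mc I_{(j+1)R})=H(\sigma,\mc I_{kR})-H(\sigma,\mc I_0)\ge\zeta kR-C .
\]
Summing \eqref{onecube} with weights $\sigma(I)$, we obtain $\mathbb E\,J(Y)\ge\tilde skR-Ck\log(R+1)$. We now fix $R$ sufficiently large. By \eqref{split}, for every $k$ there is $Y\in\mc Y$ such that
\begin{equation}\label{largeentropy}
H(F_g\sigma,\mc I_{kR})\ge(\tilde s-\eps/4)kR\quad\text{whenever }d(g,\exp Y)<\kappa .
\end{equation}

\emph{Step 3: discarding heavy cubes.} Given $\rho$, choose $k$ with $2^{-(k+1)R}<\rho\le2^{-kR}$, and $Y$ as in \eqref{largeentropy}. Let $S_g$ be the preimage under $F_g$ of the union of those cubes of $\mc I_{kR}$ whose $F_g\sigma$-measure is at most $2^{-(\tilde s-\eps/2)kR}$. The measure $F_g\sigma$ charges at most $C2^{p_1kR}$ cubes. Treating the two kinds of cubes separately, we get
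\[
H(F_g\sigma,\mc I_{kR})\le(\tilde s-\eps/2)kR+\sigma(S_g)(p_1kR+C)+1 .
\]
With \eqref{largeentropy} this gives $\sigma(S_g)\ge\eps/(8p_1)$ for large $k$. A ball of radius $\rho$ meets at most $3^{p_1}$ cubes of $\mc I_{kR}$. So the measure in the statement is at most $3^{p_1}(2^R\rho)^{\tilde s-\eps/2}$, which is less than $\rho^{\tilde s-\eps}$ for small $\rho$.
\end{proof}

\subsection{Raising the exponent of the projection}

\begin{prop}\label{prop:raise}
Let $\nu\in\mc M$ and $\beta=\beta(\nu)$. Then $(\nu,\beta,\min\{\beta,p_1\})$ is admissible.
\end{prop}

\begin{proof}
If $p_2=0$, then $\beta\le p_1$, and (B2) coincides with (B3) for $s=\beta$. So the claim is Proposition~\ref{prop:start}.

Let $p_2>0$. By Proposition~\ref{prop:start} and closedness, there is a largest $s\in[0,\min\{\beta,p_1\}]$ for which $(\nu,\beta,s)$ is admissible. We show that $(\nu,\beta,s^*)$ is admissible as well, where
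\[
s^*:=s+\frac{(p_1-s)(\beta-s)}{2(p-s)} .
\]
This forces $s=\min\{\beta,p_1\}$, since otherwise $s^*>s$.

Let $\eps>0$, $\beta':=(\beta-\eps)^+$ and $s':=(s-\eps)^+$. Choose a block of type $(\nu,\eps,\beta',s')$ whose length $\ell$ is so large that the term $C/\ell$ in Lemma~\ref{lem:concat}(i) is at most $\eps$. Let $\sigma$ be the measure given by that lemma for the constant sequence of blocks and a point $y\in K$. It satisfies \eqref{regular} with exponents $\zeta=(\beta'+s')/2$ and $s'$. Apply Proposition~\ref{prop:proj} to $\sigma$, and let $\tilde s$ be the resulting exponent. Note that $\tilde s\to s^*$ as $\eps\to0$. We choose $\mc Y$ so small, and then decrease $\kappa$ so much, that the $\kappa$-neighborhood of $\exp\mc Y$ lies within distance $\min\{\eta_0,\eps/C_0\}$ of $1$.

Let $n$ be a large multiple of $\ell$ and $\rho=e^{-\tau n}$. Take $Y$ as in Proposition~\ref{prop:proj}, and let $W$ be the ball of radius $\kappa$ around $\exp Y$. For $g\in W$ let $\sigma_g$ be the normalized restriction of $\sigma$ to $S_g$. By Lemma~\ref{lem:concat}(i), condition (a) of Lemma~\ref{lem:glue} holds with $L=KB_2$ and error $2\eps$. By Lemma~\ref{lem:concat}(ii) and Proposition~\ref{prop:proj}, the measures in (b) and (c) are at most $c^{-1}\rho^{\beta'}$ and $c^{-1}\rho^{\tilde s-\eps}$. For large $n$, these conditions therefore hold with exponents $(\beta'-\eps)^+$ and $(\tilde s-2\eps)^+$.

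Since $L$ and $\kappa$ do not depend on $n$, Lemma~\ref{lem:glue} provides arbitrarily long blocks of type
\[
\big(\nu,\ 6\eps,\ (\beta-4\eps)^+,\ (\tilde s-4\eps)^+\big).
\]
Letting $\eps\to0$ shows that $(\nu,\beta,s^*)$ is admissible.
\end{proof}

\subsection{Hausdorff dimension}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\beta:=\beta(\nu)$ and $s:=\min\{\beta,p_1\}$, so that $(\beta+s)/2=\Phi(\beta)$. Choose $u_0\in O$ and $m$ with $u_0a^mB_2a^{-m}\subseteq O$. Since $K$ was arbitrary, we may assume that $x':=xu_0a^m\in K$.

By Proposition~\ref{prop:raise} there are blocks of types $(\nu,1/i,(\beta-1/i)^+,(s-1/i)^+)$ whose lengths $\ell_i$ tend to infinity and satisfy $e^{-\tau\ell_i}\le\frac12$. Form a sequence in which the $i$-th of these blocks is repeated $k_i$ times, where $k_i\ell_i\ge i\ell_{i+1}$. In the notation of Lemma~\ref{lem:concat} we then have
\[
\eps_j\to0,\quad\beta_j\to\beta,\quad s_j\to s,\quad n_j\to\infty,\quad N_{j+1}/N_j\to1 .
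\]
Let $\sigma$ be the measure which that lemma assigns to $x'$. By part (i), $E_n(x'w)\to\nu$ for all $w\in\supp\sigma$. In each of the two products in part (iii), the product of the numbers $\rho_j$ is $r^{1/2+o(1)}$ as $r\to0$. Hence
\[
\sigma(B^E(v,r))\le r^{(\beta+s)/2-o(1)}
\]
uniformly in $v\in B_2$. The mass distribution principle gives $\dim\supp\sigma\ge\Phi(\beta)$. The diffeomorphism $w\mapsto u_0a^mwa^{-m}$ maps $\supp\sigma$ into $\{u\in O\mid xu\in\mc G(\nu)\}$, which completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:D}--\ref{thm:escape}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We have $\mc G(\nu)\subseteq\mc A(h^*(\nu))$ and $\dim P=\dim G-\dim U$. Theorem~\ref{thm:upper} gives the upper bounds, and Theorem~\ref{thm:lower} gives the lower bound on each leaf. For fixed $x$, the map $(b,u)\mapsto xbu$ is a diffeomorphism from a small neighborhood $P_\eta\times O$ of $(1,1)$ onto its image. By Theorem~\ref{thm:lower}, the slice of the preimage of $\mc G(\nu)$ over each $b\in P_\eta$ has dimension at least $\Phi(\beta(\nu))$. Marstrand's slicing inequality \cite[Chapter~7]{Fal} states that a subset of $\R^k\times\R^l$ whose slices over an open subset of $\R^k$ all have dimension at least $t$ has dimension at least $k+t$. Hence $\dim\mc G(\nu)\ge\dim P+\Phi(\beta(\nu))$.
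\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Every $\nu\in\mc M$ of mass at most $1-\gamma$ satisfies $h^*(\nu)\le(1-\gamma/2)h_m(T)$. Equality holds for the Haar measure $\nu_\gamma$ of total mass $1-\gamma$. So both sets lie between $\mc G(\nu_\gamma)$ and $\mc A(h^*(\nu_\gamma))$. The claim follows from Theorem~\ref{thm:generic} and
\[
\dim U-\Phi\big((1-\gamma/2)Q\big)=\max\Big\{\frac{\gamma Q}2-p_2,\ \frac{\gamma Q}4\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $G$ is simple, we apply Theorem~\ref{thm:generic} to $\mc D=\mc G(0)$ and note that
\[
\Phi(\beta(0))=\Phi(Q/2)=\frac12\dim U+\min\Big\{\frac{p_2}2,\frac{p_1}4\Big\}.
\]
In general, let $G_c$ be the maximal compact connected normal subgroup of $G$. Then $G':=G/G_c$ is simple, and the image $\Gamma'$ of $\Gamma$ is a nonuniform lattice in $G'$. The map $\X\to\Gamma'\backslash G'$ is an equivariant smooth fiber bundle with compact fibers of dimension $\dim G_c$, and $\mc D$ is the preimage of the corresponding subset of $\Gamma'\backslash G'$. So passing from $G'$ to $G$ increases both sides of the formula by $\dim G_c$.
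\end{proof}

\end{document}
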